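\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ku}{\overline k}
\newcommand{\kl}{\underline k}

\title[Non-existence of entropy solutions in an incompressible flow]{Non-existence of entropy solutions to a convex conservation law driven by a H\"older continuous incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the conservation law $\partial_tu+\dive(b(t,x)f(u))=0$ with a divergence-free velocity $b$. Entropy solutions exist when $b$ is continuously differentiable, and measure-valued ones exist as soon as $b$ is bounded. We show that the first statement does not extend to H\"older continuous velocities. For one smooth convex function $f$, and in every dimension $d\ge2$, we construct a velocity that is H\"older continuous of every order less than one, and a bounded initial datum, for which there is no entropy solution on any time interval. In particular, no subsequence of the vanishing viscosity approximations converges strongly. The velocity makes the equation carry out, at infinitely many scales, the cutting operation behind Alspach's fixed point free isometry. A martingale argument shows that no measurable function is compatible with all of these operations.
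\end{abstract}

\maketitle

\section{Introduction}

Consider the nonlinear transport problem
\begin{equation}\label{P}\tag{P}
\left\{\begin{aligned}
&\partial_tu+\dive\big(b(t,x)f(u)\big)=0&&\text{in }(0,T)\times\RR^d,\\
&u(0,\cdot)=u_0&&\text{in }\RR^d,
\end{aligned}\right.
\end{equation}
where $b$ is a given divergence-free velocity, $f$ is a real function and $u_0$ is bounded. The main result of this article is that \eqref{P} may have no entropy solution, even locally in time, when $f$ is smooth and convex and $b$ belongs to $C^{0,\alpha}$ for every $\alpha<1$.

Problem \eqref{P} governs the saturation in incompressible two-phase flow through a porous medium, when gravity and capillarity are neglected. There $f$ is the fractional flow function and $b$ is the total Darcy velocity. This velocity comes from an elliptic equation with heterogeneous coefficients, so it is divergence-free but need not be differentiable.

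For regular velocities the theory is complete. Existence and uniqueness go back to S.N.~Kruzhkov \cite{kru}, and R.~Eymard, T.~Gallou\"et and R.~Herbin \cite{egh} prove both for \eqref{P} with $b$ and $f$ of class $C^1$. If $b$ is only bounded, then constants are still solutions and Kruzhkov's inequalities keep their usual form. Approximate solutions obey the maximum principle, and so generate an entropy measure-valued solution in the sense of R.J.~DiPerna \cite{dip}. The question is whether some entropy solution is a function. B.~Gess and M.~Maurelli \cite[Section 2]{gm}, who construct generalised kinetic solutions for rough fluxes, caution that this may fail. To our knowledge the question has remained open for \eqref{P}.

The general existence theorems for rough fluxes $A(t,x,u)$ are due to E.Yu.~Panov \cite{pan}, with extensions by M.~Lazar and D.~Mitrovi\'c \cite{lm} and by M.~Erceg, M.~Mi\v sur and Mitrovi\'c \cite{emm}. They require that no nontrivial function $u\mapsto\tau u+\xi\cdot A(t,x,u)$ be constant on an interval. For $A=bf(u)$ and $d\ge2$ this fails at every point and for every $f$, as one sees by taking $\tau=0$ and $\xi\perp b$. Mitrovi\'c \cite{mit} recently dispensed with non-degeneracy for interface problems. Our velocity has no interfaces, and its roughness is spread over infinitely many scales.

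When $f$ is linear, R.J.~DiPerna and P.-L.~Lions \cite{dl} and L.~Ambrosio \cite{amb} establish well-posedness for Sobolev and $BV$ velocities. The examples of M.~Aizenman \cite{aiz} and N.~Depauw \cite{dep} show that rougher velocities can mix a solution to infinitely small scales in finite time. This destroys uniqueness and strong compactness. It does not destroy existence, because the solution can be continued from its weak limit at the mixing time. A proof of non-existence has to exclude every such continuation.

We use a nested family of boxes for this purpose. Each box holds a positive and a negative reservoir, from which it repeatedly refills the reservoirs of its sub-boxes. The refilling is done separately on each line of a foliation, and it draws on two parcels in succession. A deficit $s\in[0,1]$ in a sub-box therefore becomes the pair of deficits
\begin{equation}\label{alspach}
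\min(2s,1)\qquad\text{and}\qquad\max(2s-1,0)
\end{equation}
on two different lines of the larger box. This is the cutting rule of D.E.~Alspach's isometry \cite{als}. It preserves averages, so the deficits form an approximate reverse martingale. Conservation of mass then forces the two reservoirs of a deep box to be in balance on almost every line. A further operation ensures that the only balanced state has $s=1/2$ in the positive reservoir, and \eqref{alspach} turns this state into an unbalanced one at the next level. That is the contradiction.

The main difficulty is to perform all of these operations with one flux $f$ and with incompressible velocities. We give each level its own interval of values, on which $f$ is affine, and we let the slopes decrease very rapidly. Parcels are moved by smoothed versions of the square vortices of \cite{dep}.

Section \ref{sec:main} states the result, and Section \ref{sec:con} defines $f$, $u_0$ and $b$. Section \ref{sec:pre} proves the regularity of $b$ and describes the action of one vortex. Section \ref{sec:proof} proves non-existence. Appendix \ref{app} contains an elementary lemma on rearrangements of rectangles.

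\section{Hypotheses and main result}\label{sec:main}

We assume that
\begin{equation}\label{hyp}
f\in C^1(\RR),\qquad b\in L^\infty((0,\infty)\times\RR^d)^d,\qquad \dive_xb=0,\qquad u_0\in L^\infty(\RR^d).
\end{equation}
Write $s_\pm=\max(\pm s,0)$ and $F^\pm_\kappa(s)=\pm\mathbf 1_{\{\pm(s-\kappa)>0\}}(f(s)-f(\kappa))$.

\begin{definition}
Under Hypotheses \eqref{hyp}, an \emph{entropy solution} to \eqref{P} on $[0,T)$ is a function $u\in L^\infty((0,T)\times\RR^d)$ such that
\begin{equation}\label{entropy}
\int_0^T\!\!\int_{\RR^d}\big((u-\kappa)_\pm\,\partial_t\varphi+F^\pm_\kappa(u)\,b\cdot\nabla\varphi\big)\ud x\ud t+\int_{\RR^d}(u_0-\kappa)_\pm\,\varphi(0,x)\ud x\ge0
\end{equation}
for both signs, all $\kappa\in\RR$ and all nonnegative $\varphi\in C_c^\infty([0,T)\times\RR^d)$.
\end{definition}

This is equivalent to Kruzhkov's definition. Taking $|\kappa|$ large shows that $u$ is a weak solution. We always use its representative that is weakly-$*$ continuous in time.

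\begin{theorem}\label{th:main}
There is an even convex function $f\in C^\infty(\RR)$ with the following property. For every $d\ge2$ there are a compactly supported $u_0\in L^\infty(\RR^d)$ and a compactly supported divergence-free velocity $b$ such that
\begin{enumerate}[(i)]
\item $\partial_t^jb\in C^{0,\alpha}([0,\infty)\times\RR^d)$ for all $j\ge0$ and $\alpha\in(0,1)$, and $b$ is smooth outside a closed set of times of measure zero;
\item there is no $T>0$ for which \eqref{P} has an entropy solution on $[0,T)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \cite{egh}, the velocity cannot be taken of class $C^1$. In dimension one a divergence-free velocity does not depend on $x$, so the question does not arise.
\end{remark}

\begin{remark}
Our flux is affine on a sequence of intervals that accumulate at $0$, and our velocity depends on time. We do not decide the existence question for strictly convex $f$, or for steady velocities.
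\end{remark}

The theorem has the following consequence for approximations of \eqref{P}.

\begin{corollary}
Let $f$, $b$ and $u_0$ be as in Theorem \ref{th:main}. Let $b^m$ be smooth, compactly supported, divergence-free velocities that converge uniformly to $b$, and let $0\le\nu_m\to0$. Denote by $u^m$ the bounded solution (the entropy solution if $\nu_m=0$) of
\[
\partial_tu^m+\dive(b^mf(u^m))=\nu_m\Delta u^m,\qquad u^m(0,\cdot)=u_0.
\]
Then, for every $T>0$, no subsequence of $(u^m)$ converges in $L^1_{\rm loc}((0,T)\times\RR^d)$.
\end{corollary}

\begin{proof}
We have $|u^m|\le\norm{u_0}_\infty$, and $u^m$ satisfies \eqref{entropy} with $b^m$ in place of $b$ and with the additional integrand $\nu_m(u^m-\kappa)_\pm\Delta\varphi$. By dominated convergence, a strong limit would be an entropy solution to \eqref{P}.
\end{proof}

\section{The flux, the datum and the velocity}\label{sec:con}

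We take $d=2$ until the end of Section \ref{sec:proof}. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants.

\subsection{The flux}

For $n\ge1$ set
\begin{equation}\label{param}
\begin{gathered}
\eps_n=2^{-n^2},\qquad k_n=\sum_{m\ge n}\eps_m,\qquad L_n=2^{n^4},\qquad\eta_n=L_n^{-10},\qquad\sigma_n=2^{-n^{9/2}},\\
M_n=1600\,\eps_n/\eps_{n+1},\qquad N_n=M_nL_n,\qquad\kl_n=k_n-\eta_n,\qquad\ku_n=k_n+\eta_n,
\end{gathered}
\end{equation}
and let $\sigma_0=1$. Note that $k_{n+1}/\eps_n=O(4^{-n})$.

Let $f$ be even, with $f(0)=0$, $f'=1$ on $[\ku_1,\infty)$ and
\[
f'=\sigma_n\quad\text{on }[\ku_{n+1},\kl_n].
\]
On $[\kl_n,\ku_n]$ we let $f'$ increase from $\sigma_n$ to $\sigma_{n-1}$ along a fixed smooth step profile, suitably rescaled. There $|f^{(j)}|\le C_j\sigma_{n-1}\eta_n^{1-j}$ for $j\ge1$, and this tends to $0$ as $n\to\infty$. Hence $f$ is convex and of class $C^\infty$.

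For large $n$ we have
\begin{align}
\big|F^+_{\ku_{n+1}}(s)-\sigma_n(s-\ku_{n+1})_+\big|&\le2\sigma_{n+1}(s-\ku_{n+1})_+&&\text{if }s\le\ku_n,\label{chord1}\\
\big|F^-_{\kl_{n+1}}(s)\big|&\le2\sigma_{n+1}(s-\kl_{n+1})_-&&\text{if }s\ge-\ku_{n+1}.\label{chord2}
\end{align}
Indeed, the left-hand side of \eqref{chord1} vanishes for $s\le\kl_n$. For larger $s$ it is at most $2\eta_n\sigma_{n-1}\le\sigma_{n+1}\eps_n$, while $s-\ku_{n+1}\ge\eps_n/2$. For \eqref{chord2}, use $|f'|\le\sigma_{n+1}$ on $[-\kl_{n+1},\kl_{n+1}]$ and $2\eta_{n+1}\sigma_n\le\sigma_{n+1}\kl_{n+1}$.

\subsection{Vortices and steps}\label{ssec:vortex}

Rectangles are open and have sides parallel to the axes. We identify a rectangle $P$ with $(-1,1)^2$ by the affine map with positive diagonal linear part. The \emph{quarter-turn} of $P$ is the area-preserving map that corresponds in $P$ to the rotation through $\pi/2$, and is the identity elsewhere.

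A \emph{ruling} of $P$ is an affine function $y$ from $P$ onto $(0,1)$ that depends on one coordinate only. Its level sets are the \emph{fibres} of $P$. Given two disjoint ruled rectangles of equal area, their \emph{exchange} maps each onto the other by the affine bijection that preserves orientation and ruling, and is the identity elsewhere. By Lemma \ref{lem:exchange}, an exchange is a product of at most $26$ quarter-turns and inverse quarter-turns, which can be taken inside any rectangle that contains the two given ones.

We need smooth substitutes for quarter-turns. Given a small $\eta>0$, round the corners of $[-1,1]^2$ within distance $\eta$, using a fixed rescaled profile, to obtain a smooth convex set $\Gamma$ that is invariant under the rotation through $\pi/2$. Let $\rho$ be its gauge function. Take $\chi\in C_c^\infty((0,1);[0,1])$ with $\chi=1$ on $[\eta,1-\eta]$ and $|\chi'|\le C/\eta$, and set
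\[
V=2|\Gamma|\,\chi(\rho)\,\rho\,\nabla^\perp\rho .
\]
This field is smooth and divergence-free, with $|V|\le C$ and $|\nabla V|\le C/\eta$. It is tangent to the level curves of $\rho$. Where $\chi(\rho)=1$ we have $\det(x,V)=2|\Gamma|\rho^2$, so these curves are traversed with constant areal velocity and with period $1$.

Denote by $V_P$ and $\rho_P$ the images of $V$ and $\rho$ in a rectangle $P$, and by $X_s$ the flow of $V_P$. Then
\begin{equation}\label{quarter}
\text{$X_{1/4}$ agrees with the quarter-turn of $P$ outside a set of area $O(\eta|P|)$.}
\end{equation}

A \emph{chamber} is a square $W$ of side $8$. In it we use the function $y=4(1-\rho_W)$, whose level curves are orbits of period $1$ for $4\eta<y<1$. A \emph{port} is a rectangle in $W$ of width $1$ and height at most $2$ that rests on the middle of a vertical side. In a port, $y$ is the distance to that side, and we take it as the ruling. For a function $g$ on $W$, let $\langle g\rangle(y)$, $y\in(0,1)$, be the density of the image of $g\ud x$ under $y$. If $g$ is supported in a port $P$, then $\langle g\rangle$ is $|P|$ times the mean of $g$ over the fibre.

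A \emph{step of level $n$} is a velocity $\beta(t)V_P(x)$ on a time interval, with $\eta=\eta_n$ and with $\beta$ smooth and compactly supported in that interval. There are two kinds, in which $\beta$ is a fixed profile, suitably rescaled.
\begin{itemize}
\item In a \emph{quarter-step}, $\beta$ has constant sign and integral $\pm1/(4\sigma_n)$.
\item In a \emph{stir}, $P$ is a chamber, and $\beta$ is first nonnegative with integral $2/\sigma_n$ and then nonpositive with integral $-2/\sigma_n$.
\end{itemize}
To \emph{perform an exchange with sign $\pm$} means to run one quarter-step for each of its factors. The direction is chosen so that the flow of $\pm\sigma_n\beta V_P$ approximates that factor in the sense of \eqref{quarter}.

\subsection{Boxes and the initial datum}

The model box is $Q=(-20,20)^2$. With $\theta^+=1$ and $\theta^-=1/2$, we single out the rectangles
\begin{align*}
W^\pm&=\{12<\pm x_1<20,\ |x_2|<4\},&W^0&=(-4,4)^2,\\
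R^\pm&=\{12<\pm x_1<13,\ |x_2|<\theta^\pm\},&H^\pm&=\{3<\pm x_1<13,\ |x_2|<\theta^\pm\},\\
G^\pm&=\{9<\pm x_1<13,\ |x_2|<\theta^\pm\},&K^\pm&=\{9<\pm x_1<10,\ 0<x_2<11\},\\
D^\pm&=\{-\tfrac12<\pm x_1<10,\ \tfrac{19}{40}<\pm(x_2-10)<\tfrac12\},&Z&=(-\tfrac12,\tfrac12)\times(\tfrac{19}2,\tfrac{21}2),
\end{align*}
and the sets
\[
\Omega^\pm=G^\pm\cup K^\pm\cup D^\pm,\qquad Y=(-12,12)^2\cup H^+\cup H^-.
\]
The squares $W^+$, $W^-$ and $W^0$ are chambers. The \emph{reservoir} $R^\pm=W^\pm\cap Y$ is a port of $W^\pm$, and $R^+$ has twice the area of $R^-$. The corridor $H^\pm$ joins $R^\pm$ to the port $H^\pm\cap W^0$ of the central chamber. The corridor $\Omega^\pm$ joins $R^\pm$ to the upper or lower edge of $Z$.

The only box of level $1$ is $Q$. In a box of level $n$, cut $Z$ into $L_n$ equal vertical strips. These are its \emph{children}, and they are boxes of level $n+1$. The child with centre $(c,10)$ is identified with $Q$ by
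\begin{equation}\label{child}
x'\mapsto\Big(c-\frac{x_2'}{40L_n},\ 10+\frac{x_1'}{40}\Big).
\end{equation}
We always work in the model coordinates of the box under discussion, and we mark with a prime the coordinates and subsets of a child. The corridor $\Omega^\pm$ meets each child exactly in $\{19<\pm x_1'<20\}$. In particular it meets $W'^\pm$ but not $Y'$.

Set $u_0=0$ outside $Q$. In a box of level $n$, outside $Z$, set
\[
u_0=\sgn(x_1)\,k_n\quad\text{if }|x_1|>12,\qquad u_0=\sgn(x_1)\,k_{n+1}\quad\text{if }|x_1|<12.
\]
This defines $u_0$ almost everywhere.

\subsection{Operations and cycles}

In a box of level $n$, cut each reservoir into the $2N_n$ \emph{parcels}
\[
R^\pm_{i,j}=R^\pm\cap\Big\{\frac{2i+j}{2N_n}<y<\frac{2i+j+1}{2N_n}\Big\},\qquad0\le i<N_n,\quad j\in\{0,1\},
\]
ruled by $2N_ny-2i-j$. Each has area $\theta^\pm/N_n$.

An \emph{operation} has three phases. The first is a list of quarter-steps, the second is a stir, and the third runs the list in reverse order with the opposite directions. We use two types.

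\smallskip\noindent\emph{Supply of a child from $R^\pm_{i,j}$.} Let $S$ be the port of $W'^\pm$ given by $19<\pm x_1'<20$ and $|x_2'|<\theta^\pm\eps_{n+1}/(2\eps_n)$. By \eqref{param} and \eqref{child}, it has the same area as the parcel. Choose ruled rectangles $P_1\subset G^\pm\cap K^\pm$ and $P_2\subset K^\pm\cap D^\pm$ of this area. The first phase performs three exchanges with sign $\pm$: of $R^\pm_{i,j}$ and $P_1$ inside $G^\pm$, of $P_1$ and $P_2$ inside $K^\pm$, and of $P_2$ and $S$ inside $D^\pm$. The stir is of level $n$ and takes place in $W'^\pm$, which is a chamber in the coordinates of the child.

\smallskip\noindent\emph{Discharge.} For each sign, the first phase performs with sign $\pm$ the exchange of $R^\pm$ and $H^\pm\cap W^0$ inside $H^\pm$. The stir takes place in $W^0$.

\smallskip
A \emph{cycle} of a box of level $n$ occupies a time interval, which we cut into $2M_n+1$ equal parts. During each of the parts $1,3,\dots,2M_n-1$, every child runs a cycle. This gives $N_n$ \emph{subcycles}, which we number $i=0,\dots,N_n-1$. In the part that follows subcycle $i$, the child that ran it is supplied from $R^+_{i,0}$, $R^+_{i,1}$, $R^-_{i,0}$ and $R^-_{i,1}$, in this order. The $4L_n$ operations of such a part are run one after another. The last part is a discharge. Within each part, all steps have the same duration.

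The box $Q$ runs one cycle on $[0,1]$. Let $b_n$ be the sum of all the steps of level $n$, transferred to the original coordinates, and set
\[
b=\sum_{n\ge1}b_n .
\]
Boxes of the same level are synchronised, and steps of different levels never overlap in time. During a cycle of a box, the velocity in that box vanishes outside $Y$. Every cycle begins either at $t=0$ or just after a time interval on which $b=0$.

A box of level $n$ runs $M_1\cdots M_{n-1}\le2^{Cn^2}$ cycles, each of length $\tau_n\ge2^{-Cn^2}$. For large $n$ it therefore performs at most $L_n^2$ operations in total, and each of its steps lasts at least $L_n^{-2}$.

\section{Preliminaries}\label{sec:pre}

\subsection{Regularity of the velocity}

\begin{lemma}\label{lem:reg}
The velocity $b$ is divergence-free and satisfies Theorem \ref{th:main}(i).
\end{lemma}

\begin{proof}
Let $\lambda_n$ be the ratio of the true lengths of the first and second sides of a box of level $n$. By \eqref{child}, $\lambda_1=1$ and $\lambda_{n+1}=L_n/\lambda_n$, so $1\le\lambda_n\le L_n$. The area of the box is at most $C\prod_{m<n}L_m^{-1}$. Its diameter is thus at most $C2^{-cn^5}$ for some $c>0$.

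By Lemma \ref{lem:exchange}, the rectangles used at level $n$ have aspect ratio at most $L_n^C$. Together with \eqref{param} and the lower bound on the duration of a step, this gives
\[
\norm{\partial_t^jb_n}_\infty\le2^{C_jn^{9/2}-cn^5},\qquad\norm{\nabla_{t,x}\partial_t^jb_n}_\infty\le2^{C_jn^{9/2}}.
\]
By interpolation, $\sum_n\partial_t^jb_n$ converges in $C^{0,\alpha}$ for every $\alpha<1$. The closed time intervals of the cycles of level $n$ have total length at most $2^{1-n}$. The sum is locally finite outside the intersection of these sets, which is closed and has measure zero.
\end{proof}

\subsection{Two lemmas: transport and stirring}

During an operation the velocity is smooth and compactly supported. We use the following part of Kruzhkov's theory \cite{kru,egh} for such velocities. Every bounded datum has an entropy solution, and any two entropy solutions satisfy
\[
\partial_t(v-w)_++\dive\big(\mathbf 1_{\{v>w\}}(f(v)-f(w))\,b\big)\le0 .
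\]
Hence, if $U$ is a bounded open set and $b$ vanishes near $\partial U$, then
\begin{equation}\label{contraction}
t\mapsto\int_U(v-w)_+\ud x\quad\text{is nonincreasing.}
\end{equation}
Taking $v$ or $w$ constant gives the maximum principle in $U$. Solutions do not depend on time near the two ends of a step, so no question of traces arises.

\begin{lemma}\label{lem:transport}
Let $v$ be an entropy solution during a step $\beta V_P$ on $(t_0,t_1)$, and let $B(t)=\int_{t_0}^t\beta$. Let $q=(v-\kappa)_\pm$, and assume that $|F^\pm_\kappa(v)-cq|\le\nu q$ in $(t_0,t_1)\times P$ for constants $c\in\RR$ and $\nu\ge0$.
\begin{enumerate}[(i)]
\item If $\nu=0$, then $q(t_1,X_{cB(t_1)}x)\le q(t,X_{cB(t)}x)\le q(t_0,x)$ for a.e. $(t,x)\in(t_0,t_1)\times P$.
\item Suppose that $cB(t_1)=0$, and that $q(t_0)=0$ in $P\cap\{x\cdot e>a\}$ for a unit vector $e$. Then $q(t_1)=0$ in $P\cap\{x\cdot e>a+\nu\norm{V_P}_\infty\norm\beta_{L^1}\}$.
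\end{enumerate}
\end{lemma}

\begin{proof}
Let a tilde denote composition with $X_{cB(t)}$. This map preserves area and commutes with $V_P\cdot\nabla$, so \eqref{entropy} gives
\[
\partial_t\tilde q+\beta\dive\big(V_P\,(F^\pm_\kappa(\tilde v)-c\tilde q)\big)\le0\quad\text{in }(t_0,t_1)\times P.
\]
If $\nu=0$, this says that $\partial_t\tilde q\le0$, which is (i). In general the flux is compactly supported in $P$ and bounded by $\nu|\beta|\norm{V_P}_\infty\tilde q$. Therefore
\[
\int_P\tilde q(t,x)\,\psi\Big(x\cdot e-a-\nu\norm{V_P}_\infty\int_{t_0}^t|\beta|\Big)\ud x
\]
is nonincreasing for every smooth nondecreasing $\psi\ge0$. Choosing $\psi$ to vanish exactly on $(-\infty,0]$ proves (ii).
\end{proof}

The next lemma says that a stir cancels high values against low values, orbit by orbit, and returns what is left to its original position.

\begin{lemma}\label{lem:stir}
Let $v$ be an entropy solution during a stir of level $n$ in $W$. Let $\kappa_1>\kappa_2$, $p=(v-\kappa_1)_+$ and $h=(v-\kappa_2)_-$. Assume that $F^+_{\kappa_1}(v)=c_1p$ and $F^-_{\kappa_2}(v)=c_2h$ in $W$, with $c_1-c_2\ge\sigma_n/2$. Mark the initial and final values with the indices $0$ and $1$. Then $p_1\le p_0$, $h_1\le h_0$ and, for a.e. $y\in(4\eta_n,1)$,
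\[
\langle p_1\rangle=\big(\langle p_0\rangle-\langle h_0\rangle\big)_++O(\kappa_1-\kappa_2),\qquad
\langle h_1\rangle=\big(\langle p_0\rangle-\langle h_0\rangle\big)_-+O(\kappa_1-\kappa_2).
\]
\end{lemma}

\begin{proof}
Since $B(t_1)=0$, Lemma \ref{lem:transport}(i) gives
\[
p_1(x)\le p(t,X_{c_1B(t)}x)\le p_0(x),\qquad h_1(x)\le h(t,X_{c_2B(t)}x)\le h_0(x).
\]
As $ph=0$, the continuous function $s\mapsto\int_Wp_1\,(h_1\circ X_s)\ud x$ vanishes at $s=(c_1-c_2)B(t)$ for almost every $t$, and hence for every $t$. These values of $s$ cover $[0,1]$. Integrating over one period shows that $\langle p_1\rangle\langle h_1\rangle=0$ for a.e. $y\in(4\eta_n,1)$.

Testing the equation with functions of $\rho_W$ gives $\langle v_1\rangle=\langle v_0\rangle$. Since $v-p+h$ takes its values in $[\kappa_2,\kappa_1]$, we get $\langle p_1\rangle-\langle h_1\rangle=\langle p_0\rangle-\langle h_0\rangle+O(\kappa_1-\kappa_2)$. It remains to take positive and negative parts.
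\end{proof}

\section{Proof of the main result}\label{sec:proof}

Suppose that $u$ is an entropy solution on $[0,T)$. Take $n_0$ large, with $\tau_{n_0}<T$, and fix a box of level $n_0$. We consider only this box and its descendants, and only the time interval $[0,\tau_{n_0}]$ of its first cycle. As $f$ is even, $-u$ is an entropy solution for the velocity $-b$. Statements about negative values thus follow from those about positive values.

We reach a contradiction in five steps. Step 1 confines the values of $u$, and Step 2 computes the effect of an operation. Step 3 arranges the outcome as an approximate reverse martingale. Step 4 shows that this martingale becomes small, and Step 5 shows that it does not.

\subsection{Step 1: confinement of the values}

\begin{lemma}\label{lem:conf}
In a box of level $n\ge n_0$, at every time that is not interior to a step of level at most $n$,
\begin{enumerate}[(a)]
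\item $|u|\le\ku_n$ in $Y$;
\item $\pm u\ge\kl_{n+1}$ in $W^\pm\cup\Omega^\pm$;
\item $\pm u\ge-\ku_{n+1}$ in $H^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that \emph{if (a) holds at the beginning of a cycle of the box, then it holds throughout that cycle}. To see this, use \eqref{entropy} with $\kappa=\pm\ku_n$ and a spatial cut-off that is supported in the box and equals $1$ near $\overline Y$. The flux term vanishes, and $u$ is constant in time in the part of the box outside $\overline Y$. The cycle begins at $t=0$ or after an interval on which $b=0$, so $\int_Y(|u|-\ku_n)_+\ud x$ remains zero. In particular, (a) holds at level $n_0$.

Assume (a) at level $n$ and, if $n>n_0$, (b) at level $n-1$. We prove (b) and (c) at level $n$ and (a) at level $n+1$, together with
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item $\pm u\ge\kl_{n+1}$ in $H^\pm\cap\{\pm x_1>4+\delta\}$;
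\item $\pm u\le\ku_{n+1}$ in $W^0\cap\{\pm x_1<3-\delta\}$;
\item in the chamber $W'^\pm$ of each child, $\pm u\ge-\ku_{n+1}$ everywhere, $\pm u\le\ku_{n+1}$ where $\pm x_1'<19-\delta$, and $\pm u\ge\kl_{n+1}$ where $\pm x_1'>13+\delta$.
\end{enumerate}
Each corridor and each chamber has its own margin $\delta$, which grows with time but stays below $1$. All the statements hold at $t=0$ with $\delta=0$. Afterwards $u$ changes on the sets concerned through finitely many successive events, of the following six types.

\emph{A step of level $n-1$.} It either misses the box, or takes place in $W^\pm$, or takes place in the corridor $\Omega^\pm$ of the parent, where $\pm u\ge\kl_n$. The maximum principle preserves $\pm u\ge\kl_{n+1}$ in $W^\pm$, and no other point of the sets concerned is affected.

\emph{A quarter-step of a supply.} The maximum principle preserves $\pm u\ge\kl_{n+1}$ in $\Omega^\pm$. This implies every other bound that is claimed at points of $\Omega^\pm$.

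\emph{A stir in $W'^\pm$.} The maximum principle preserves $-\ku_{n+1}\le\pm u\le\ku_n$. Apply Lemma \ref{lem:transport}(ii) in the coordinates of the child, once with \eqref{chord1} and once with \eqref{chord2}. It shows that (f) persists, with $\delta$ increased by $O(\sigma_{n+1}/\sigma_n)$. In turn, (f) gives $|u|\le\ku_{n+1}$ in $W'^\pm\cap Y'$ and $\pm u\ge\kl_{n+1}$ in $W'^\pm\cap\Omega^\pm$.

\emph{A quarter-step in $H^\pm$.} The maximum principle preserves (c), which is all that (e) asserts in $H^\pm\cap W^0$. By \eqref{chord2} and Lemma \ref{lem:transport}(ii) with $c=0$, (d) persists with $\delta$ increased by $O(\sigma_{n+1}/\sigma_n)$. This gives (b), since $H^\pm$ meets $W^\pm\cup\Omega^\pm$ only where $\pm x_1>9$.

\emph{A stir in $W^0$.} By (a), \eqref{chord1} and Lemma \ref{lem:transport}(ii), (e) persists with $\delta$ increased by $O(\sigma_{n+1}/\sigma_n)$. It implies (c) in $H^\pm\cap W^0$.

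\emph{A cycle of the children.} By the first paragraph, $|u|\le\ku_{n+1}$ persists in $Y'$. The chamber $W'^\pm$ is affected only in $R'^\pm\subset Y'$, so (f) persists.

A given margin is increased a bounded number of times for each cycle of the box, or of the one child to which it belongs. It therefore never exceeds $2^{Cn^2}\sigma_{n+1}/\sigma_n\le2^{Cn^2-n^{7/2}}$, which is less than $1$ when $n_0$ is large.
\end{proof}

\subsection{Step 2: the effect of an operation}

Let $P$ be the reservoir $R^\pm$ of a box of level $n$, or one of its parcels. The \emph{deficit} of $P$ at a given time is the function $s:(0,1)\to[0,1]$ whose value at $y$ is the mean of
\[
\min\big\{1,(k_n\mp u)_+/\eps_n\big\}
\]
over the fibre $y$. All deficits vanish at $t=0$.

\begin{lemma}\label{lem:op}
The following statements hold in a box of level $n\ge n_0$. The errors in (ii) and (iii) are measured in $L^1(0,1)$.
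\begin{enumerate}[(i)]
\item Between operations of level at most $n$, and for each child,
\[
\int_{Y\setminus R^\pm}(\pm u-\ku_{n+1})_+\ud x\le L_n^{-7},\qquad
\int_{W'^\pm\setminus R'^\pm}(\kl_{n+1}\mp u)_+\ud x\le L_n^{-7}.
\]
\item Before a supply, let the parcel have deficit $s$ and let $R'^\pm$ have deficit $s'$. Set $m=\min\{s',(1-s)/2\}$. Up to errors $O(L_n^{-4})$, the supply changes these deficits to $s+2m$ and $s'-m$, and leaves the deficit of every other parcel unchanged.
\item Before a discharge, let $R^\pm$ have deficit $s^\pm$. Set $m=\min\{2(1-s^+),1-s^-\}$. Up to errors $O(4^{-n})$, the discharge changes these deficits to $s^++m/2$ and $s^-+m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat a supply with sign $+$ and a discharge together, with the following notation.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccccc}
&U&I&\kappa_1&\kappa_2&c_1&c_2\\\hline
\text{supply}&\Omega^+\cup W'^+&[\ku_{n+2},\kl_n]&\ku_{n+1}&\kl_{n+1}&\sigma_n&\sigma_{n+1}\\
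\text{discharge}&H^+\cup W^0\cup H^-&[-\kl_n,\kl_n]&\ku_{n+1}&-\ku_{n+1}&\sigma_n&-\sigma_n
\end{array}
\]
By Lemma \ref{lem:conf} at levels $n$ and $n+1$, the values of $u$ in $U$ lie within $2\eta_n$ of $I$ when the operation begins. Let $v$ be the entropy solution, during the operation, that starts from the projection of $u$ onto $I$. It takes its values in $I$, and \eqref{contraction} gives
\begin{equation}\label{uv}
\norm{u(t)-v(t)}_{L^1(U)}=O(\eta_n).
\end{equation}

On $I$, the function $f$ has slope $c_1$ above $\kappa_1$ and slope $c_2$ below $\kappa_2$. By Lemma \ref{lem:transport}(i), $p=(v-\kappa_1)_+$ is nonincreasing along the flow of $c_1b$, and $h=(v-\kappa_2)_-$ is nonincreasing along the flow of $c_2b$. Both flows return to the identity at the end of the operation. So the final values of $p$ and $h$ are pointwise at most the initial ones.

With \eqref{uv} and Lemma \ref{lem:conf}, this shows that an operation of the box increases each integral in (i) by at most $O(\eta_n)$. These integrals vanish at $t=0$. By Lemma \ref{lem:conf} they are not changed by the cycles of the children or by the operations of the parent. There are at most $L_n^2$ operations, which proves (i).

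We now follow the three phases. At the start, $h=0$ in $\Omega^+$ for a supply, while $h=0$ in $H^+$ and $p=0$ in $H^-$ for a discharge. Quarter-steps preserve these identities by the maximum principle, and so does the stir by Lemma \ref{lem:stir}. Thus in each quarter-step one of $p$ and $h$ vanishes in the rectangle concerned. The integral of the other decreases by only $O(\kappa_1-\kappa_2)$, because $v$ is conserved and $v-p+h\in[\kappa_2,\kappa_1]$. By Lemma \ref{lem:transport}(i) and \eqref{quarter}, it is therefore moved by the exact quarter-turn, up to an error $O(\kappa_1-\kappa_2+\eta_n)$ in $L^1$.

Put $E=\kappa_1-\kappa_2+L_n^{-7}$. Up to errors $O(E)$ in $L^1$, the first phase acts by the exact exchanges and the third phase by their inverses. By (i), when the stir begins, $p$ and $h$ are each concentrated in one port of the chamber, again up to $O(E)$. The same holds after the stir, which does not increase them.

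For a supply, these ports are $S$ and $R'^+$. Their areas are $1/N_n$ and $2/(1600L_n)$. Using Lemma \ref{lem:conf} and \eqref{param}, we find at the beginning of the stir that
\[
\langle p\rangle=\frac{\eps_n}{N_n}(1-s)+O(E),\qquad\langle h\rangle=\frac{2\eps_n}{N_n}s'+O(E)\qquad\text{in }L^1(0,1).
\]
By Lemma \ref{lem:stir}, both are reduced by their minimum $2\eps_nm/N_n$, up to $O(E)$. The other parcels are fixed by the exact exchanges and lie outside the chamber. Since $E=O(L_n^{-7})$ and $N_n/\eps_n\le L_n^2$, this proves (ii). For the sign $-$ both areas are halved, and the conclusion is the same.

For a discharge we find in the same way that $\langle p\rangle=2\eps_n(1-s^+)+O(E)$ and $\langle h\rangle=\eps_n(1-s^-)+O(E)$. Both are reduced by $\eps_nm$, and $E/\eps_n=O(4^{-n})$. This proves (iii).
\end{proof}

\subsection{Step 3: an approximate reverse martingale}

For a cycle $\omega$ of a box of level $n$, let $r^\pm_\omega$ and $s^\pm_\omega$ be the deficits of $R^\pm$ at its beginning and at its end. Define its \emph{imbalance} by
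\[
e_\omega=2s^+_\omega-s^-_\omega .
\]
If $n>n_0$, let $\tilde r^\pm_\omega$ be the deficit of $R^\pm$ after the four supplies that follow $\omega$. Only its own cycles and its own supplies affect the reservoirs of a box. So $\tilde r^\pm_\omega$ is the initial deficit of the next cycle of the same box, if there is one.

Let $\omega'$ be subcycle number $i$ of $\omega$, and fix a sign, which we omit. For $j=0,1$, let $a_j$ be the deficit of $R_{i,j}$ at the beginning of $\omega$, and let $z_j$ be its deficit just before the discharge. Write $\bar a=(a_0+a_1)/2$. We apply Lemma \ref{lem:op}(ii) to the two supplies from these parcels, and add the errors of the at most $L_n^2$ other supplies. Up to errors $O(L_n^{-2})$ in $L^1(0,1)$, this gives
\begin{equation}\label{rules}
\begin{gathered}
z_0=\min\{1,a_0+2s_{\omega'}\},\qquad z_1=\min\{1,a_1+(2s_{\omega'}+a_0-1)_+\},\\
\tilde r_{\omega'}=(s_{\omega'}+\bar a-1)_+\le\bar a,\qquad\tfrac12(z_0+z_1)=s_{\omega'}+\bar a-\tilde r_{\omega'}.
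\end{gathered}
\end{equation}
By Lemma \ref{lem:op}(iii), the discharge changes $2s^+-s^-$ by $O(4^{-n})$ in $L^1(0,1)$, and
\begin{equation}\label{exhausted}
\norm{1-\max(s^+_\omega,s^-_\omega)}_{L^1(0,1)}=O(4^{-n}).
\end{equation}

We now place all these functions on one probability space. For $y\in(0,1)$, set $y_{n_0}=y$ and define recursively
\[
2N_ny_n=2i_n+j_n+y_{n+1},\qquad0\le i_n<N_n,\quad j_n\in\{0,1\},\quad y_{n+1}\in[0,1).
\]
Under Lebesgue measure the digits $i_n$ and $j_n$ are independent and uniform. Moreover $y_n$ is uniform and independent of the earlier digits. Let $\omega_{n_0}$ be the cycle on $[0,\tau_{n_0}]$ of the box fixed above, and let $\omega_{n+1}$ be subcycle number $i_n$ of $\omega_n$. Thus $\omega_n$ is uniformly distributed among the cycles of level $n$, and it carries the same information as $(i_{n_0},\dots,i_{n-1})$.

Set $e_n(y)=e_{\omega_n}(y_n)$, and define $r_n^\pm$, $\tilde r_n^\pm$ and $s_n^\pm$ in the same way. Write $\norm\cdot$ for the norm of $L^1(0,1)$, and $\Pi_n$ for the average over the digit $j_n$. By \eqref{rules}, the functions $g^\pm_n=\Pi_nr^\pm_n-\tilde r^\pm_{n+1}$ satisfy
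\begin{equation}\label{onestep}
\norm{\Pi_ne_n-e_{n+1}-2g^+_n+g^-_n}=O(4^{-n}),\qquad\norm{(g^\pm_n)_-}=O(4^{-n}).
\end{equation}

The first cycle of each box starts with zero deficit, and every later one starts with the deficit $\tilde r$ of its predecessor. Hence $\norm{r^\pm_{n+1}}\le\norm{\tilde r^\pm_{n+1}}$, and
\[
\norm{g_n^\pm}=\int_0^1g^\pm_n\ud y+2\norm{(g_n^\pm)_-}\le\norm{r^\pm_n}-\norm{r^\pm_{n+1}}+C4^{-n}.
\]
We sum over $n$, and use $r^\pm_{n_0}=0$ and \eqref{onestep}, to obtain
\begin{equation}\label{martingale}
\sup_{n\ge n_0}\norm{r^\pm_n}+\sum_{n\ge n_0}\norm{e_{n+1}-\Pi_ne_n}\le C4^{-n_0}.
\end{equation}

\subsection{Step 4: the imbalance is small at deep levels}

During a cycle $\omega$ of level $n$, the integral of $u$ over $Y$ is conserved. By Lemma \ref{lem:op}(i), the part of this integral outside $R^+\cup R^-$ is $O(k_{n+1})$ at both ends of the cycle. By Lemma \ref{lem:conf}, when the deficits are $s^\pm$, the part over $R^+\cup R^-$ equals
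\[
k_n-\eps_n\int_0^1(2s^+-s^-)\ud y+O(\eta_n).
\]
Therefore $\int_0^1e_\omega\ud y=\int_0^1(2r^+_\omega-r^-_\omega)\ud y+O(4^{-n})$. In view of \eqref{martingale},
\begin{equation}\label{mean}
\norm{\mathbb E[e_n\mid\omega_n]}\le C4^{-n_0}.
\end{equation}

Let $\phi_n$ be the conditional expectation of $e_{n_0}$ given the digits $i_m,j_m$ with $m<n$. These digits partition $(0,1)$ into intervals whose length tends to $0$. Since $e_{n_0}$ is a bounded measurable function, $\phi_n\to e_{n_0}$ in $L^1(0,1)$.

The function $\psi_n=\Pi_{n-1}\cdots\Pi_{n_0}\phi_n$ depends only on $\omega_n$. Each $\Pi_m$ is a contraction of $L^1(0,1)$, so \eqref{martingale} gives
\[
\norm{e_n-\psi_n}\le\norm{e_{n_0}-\phi_n}+C4^{-n_0}.
\]
Also $\norm{\psi_n}\le\norm{\psi_n-e_n}+\norm{\mathbb E[e_n\mid\omega_n]}$. With \eqref{mean}, we conclude that
\begin{equation}\label{small}
\limsup_{n\to\infty}\norm{e_n}\le C4^{-n_0}.
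\end{equation}

\subsection{Step 5: the contradiction}

For $(s^+,s^-)\in[0,1]^2$, set
\[
\Lambda(s^+,s^-)=2(2s^+-1)_+-(2s^--1)_+.
\]
We claim that
\begin{equation}\label{gap}
|\Lambda(s^+,s^-)|+2|2s^+-s^-|\ge1\qquad\text{if }\max(s^+,s^-)=1.
\end{equation}
If $s^+=1$, the second term is at least $2$. If $s^-=1$, the left-hand side equals $|2e_+-1|+2|e|$ with $e=2s^+-1$, and this is at least $1$.

The left-hand side of \eqref{gap} is Lipschitz continuous on $[0,1]^2$. So \eqref{exhausted} yields
\[
\norm{\Lambda(s^+_{n+1},s^-_{n+1})}+2\norm{e_{n+1}}\ge1-C4^{-n}.
\]
On the set $\{j_n=1\}$, the function $e_n$ equals $2z_1^+-z_1^-$ up to an error $O(4^{-n})$ in $L^1$. By the formula for $z_1$ in \eqref{rules} and the bound on $r_n^\pm$ in \eqref{martingale}, it equals $\Lambda(s^+_{n+1},s^-_{n+1})$ there, up to an error $O(4^{-n_0})$. This last function does not depend on $j_n$, and $\{j_n=1\}$ has measure $1/2$. It follows that
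\[
2\norm{e_n}+2\norm{e_{n+1}}\ge1-C4^{-n_0}\qquad\text{for all }n\ge n_0.
\]
For $n_0$ large this contradicts \eqref{small}. Together with Lemma \ref{lem:reg}, it proves Theorem \ref{th:main} for $d=2$.

For $d>2$, write points as $(x,z)\in\RR^2\times\RR^{d-2}$, and take $\zeta\in C_c^\infty(\RR^{d-2})$ equal to $1$ on a ball. We use the velocity $\zeta(z)(b(t,x),0)$ and the datum $\zeta(z)u_0(x)$. The inequalities \eqref{entropy} contain no derivative with respect to $z$. Testing with products, and using countable dense families of test functions and of constants $\kappa$, we see that an entropy solution would restrict to a planar one for almost every $z$ in the ball. No such solution exists. \qed

\appendix
\section{Exchanges of rectangles}\label{app}

\begin{lemma}\label{lem:exchange}
Let $A_1$ and $A_2$ be disjoint ruled rectangles of equal area contained in a rectangle $P$. Up to null sets, their exchange is a product of at most $26$ quarter-turns or inverse quarter-turns of rectangles in $P$, each of area at least $|A_1|$.
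\end{lemma}

\begin{proof}
A line parallel to an axis separates $A_1$ from $A_2$, and we may assume that it is horizontal. It cuts $P$ into rectangles $P_1\supset A_1$ and $P_2\supset A_2$. Let $S_i\subset P_i$ be the strip of area $|A_i|$ that lies along the line and has the full width of $P$.

Choose a corner of $P_i$ on the line, and take the smallest rectangle that contains $A_i$ and has this corner. Two quarter-turns of it bring $A_i$ to the corner. The image of $A_i$ is now one end of a full-width rectangle that lies along the line. A quarter-turn of that rectangle, in the appropriate direction, maps the image affinely onto $S_i$. At most three quarter-turns of $S_i$ then make the transported ruling proportional to the distance from the line.

Let $\Phi$ be the product of these at most $12$ maps, for $i=1,2$. Two quarter-turns of the rectangle formed by $S_1$ and $S_2$ give the point reflection $J$ that exchanges the two strips and preserves their rulings. The exchange of $A_1$ and $A_2$ is $\Phi^{-1}\circ J\circ\Phi$.
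\end{proof}

\end{document}
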